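# Delay-driven vortex transitions in multiphoton pair production by two circularly polarized pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the spin-resolved $N$-photon pair amplitude depends on the delay $T$ between two circularly polarized pulses of frequency $\omega$, including the regime in which they overlap. The derivation holds for weak, long pulses and includes an error estimate. For Gaussian envelopes the amplitude obeys a backward heat equation in the azimuth, with $T^2$ as time. For counter-rotating pulses and any $N\ge3$, the $N$-photon ring carries the charges $\pm(N-1)$ at every nonzero delay if and only if $m^2+p_z^2\le(N-1)\omega^2$. Otherwise the charge jumps at a finite delay, for which we give a bound that becomes exact at the threshold. The vortices responsible start on a straight chain and end on a shrinking regular polygon. For $N=3,4$ we find their positions at all delays and for general envelopes. Co-rotating pulses keep the single-pulse charge. The charge doubling and the cross-spin asymmetry recently reported within a modified two-level model do not follow from the Dirac equation.

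## I. Introduction

A time-dependent electric field creates electron-positron pairs from the vacuum [1]. At large Keldysh parameter the process is multiphoton absorption [2], and the pairs lie on shells $2E=N\omega$. Their complex amplitude can vanish along vortex lines in momentum space [3,4]. In one circularly polarized pulse, the phase winds $N-S$ times around the $N$-photon ring, where $S$ is the spin projection of the pair [5].

Two delayed pulses give richer patterns. Counter-rotating pulses produce spirals, both in ionization [6] and in pair production [7], and spirals need not contain vortices [4,8]. Delay-induced vortices have been found numerically in two-color fields [9]. The analytic descriptions known to us add the amplitudes of two separate pulses, so they do not cover the overlap.

The closest work is that of Wang *et al.* [10], who used a modified two-level model (mTLM) to compute the vortex evolution at one frequency and $p_z=0$. For counter-rotating pulses they found nodal lines at $T=0$ and charges $\pm2$ at larger delays. The effect of the overlap was collected in a correlation amplitude with no analytic expression. They also reported doubled charges for co-rotating pulses and opposite displacements of the two cross-spin distributions.

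Here we obtain the delay dependence in closed form for every $N\ge3$, every $p_z$ and all spin channels. It reveals a sharp threshold beyond which the delay drives topological transitions. The main tool is de Bruijn's method for following zeros under the backward heat flow [11,12]. The connection of this flow with Lee-Yang zeros is described in Ref. [13].

Section II gives an exact equation for the pair amplitude. Section III treats a single modulated pulse, two delayed pulses, and the transverse asymmetry. Section IV is a summary, and the proofs are in Appendices A–C. We set $\hbar=c=1$, and also $m=1$ in error estimates.

## II. Theoretical model

Let $\boldsymbol{\mathcal A}(t)=-e\boldsymbol A(t)$ vanish as $t\to\pm\infty$. The mode with momentum $\boldsymbol p$ evolves with $H=H_0+\boldsymbol\alpha\cdot\boldsymbol{\mathcal A}$, where $H_0=\boldsymbol\alpha\cdot\boldsymbol p+\gamma^0m$ has eigenvalues $\pm E$. We collect the free positive- and negative-energy spinors in $4\times2$ matrices $u$ and $v$.

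The two solutions that start with negative energy form a matrix $\Psi=u\Psi_++v\Psi_-$. The one-pair amplitude relative to the vacuum amplitude is $R=\Psi_+\Psi_-^{-1}$ [4]. Appendix A shows that $R=\boldsymbol\sigma\cdot\boldsymbol b$, where $\boldsymbol b(-\infty)=0$ and

$$
i\dot{\boldsymbol b}=2E\boldsymbol b+\boldsymbol{\mathcal N},\qquad
\boldsymbol{\mathcal N}=2\frac{\boldsymbol p\cdot\boldsymbol{\mathcal A}}{E}\boldsymbol b+(1+\boldsymbol b\cdot\boldsymbol b)\boldsymbol w-2(\boldsymbol b\cdot\boldsymbol w)\boldsymbol b. \tag{1}
$$

Here $\boldsymbol w=\Lambda\boldsymbol{\mathcal A}\equiv\boldsymbol{\mathcal A}-\boldsymbol p(\boldsymbol p\cdot\boldsymbol{\mathcal A})/[E(E+m)]$, and dot products involve no complex conjugation. Equation (1) is exact. It is a Riccati form of the dynamics that also underlies the quantum kinetic equations [14].

Let $\boldsymbol b^{\rm out}=\lim_{t\to\infty}e^{2iEt}\boldsymbol b$. With the spin labels of Ref. [10], the amplitudes are

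$$
c_{\pm,\pm'}\equiv c_{\pm1}=b^{\rm out}_x\mp ib^{\rm out}_y,\qquad c_{+,-'}=-c_{-,+'}\equiv c_0=b^{\rm out}_z. \tag{2}
$$

The one-pair probabilities are $f_{s,s'}=|c_{s,s'}|^2/\det(1+R^\dagger R)$.

A *ring* is a circle of fixed $E$ and $p_z$, parametrized by the azimuth $\varphi$. Its topological charge is

$$
l_S=\frac1{2\pi}\int_0^{2\pi}\partial_\varphi\arg c_S\,d\varphi. \tag{3}
$$

We use the abbreviations

$$
x=\frac{p_\perp}{E},\qquad \rho=1-\frac{p_\perp^2}{E(E+m)}>0,\qquad \zeta=\frac{p_\perp p_z}{E(E+m)}.
$$

## III. Analytical results

### A. Single pulse with slowly varying polarization

Consider

$$
\boldsymbol{\mathcal A}(t)=a\left[\boldsymbol\epsilon(t/\tau)e^{-i\omega t}+\text{c.c.}\right], \tag{4}
$$

where $\boldsymbol\epsilon$ and its derivatives up to order $K\ge2$ are bounded and integrable. Let $N\ge3$ and $2E=N\omega+\Delta$, with $\Delta\tau$ bounded. Appendix A proves that

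$$
\boldsymbol b^{\rm out}=-ia^N\left[\int dt\,e^{i\Delta t}\boldsymbol{\mathcal M}\big(\boldsymbol\epsilon(t/\tau)\big)+\tau\,O(r)\right],\qquad r=\frac1\tau+a^2\tau+\frac{a^{1-N}}{\tau^{K}}, \tag{5}
$$

uniformly in the direction of $\boldsymbol p$ as $r\to0$. The $N$-photon vertex is

$$
\boldsymbol{\mathcal M}(\boldsymbol\epsilon)=M_N\,\Lambda\boldsymbol\epsilon\prod_{k=1}^{N-1}\left(\frac{\boldsymbol p\cdot\boldsymbol\epsilon}{E}-\kappa_k\sqrt{\boldsymbol\epsilon\cdot\boldsymbol\epsilon}\right),\qquad \kappa_k=\frac{2k}N-1, \tag{6}
$$

with $M_N=(-N/\omega)^{N-1}/[(N-1)!]^2$. The $\kappa_k$ are symmetric about zero, so $\boldsymbol{\mathcal M}$ is a homogeneous polynomial of degree $N$ in $\boldsymbol\epsilon$. Equation (6) is a Dirac analogue of the product formula for the gaps of the Whittaker-Hill equation [15]. It serves here as the input to the two-pulse problem.

The three terms of $r$ measure the bandwidth, the accumulated Stark phase, and lower-order absorption from the spectral tails. Any $K$ is allowed for a Gaussian envelope, and $K=4$ for the $\cos^4$ envelope of Ref. [10].

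Let $\boldsymbol e_\pm=(1,\pm i,0)/2$. For $\boldsymbol\epsilon\propto\boldsymbol e_+$, Eq. (6) gives $c_S\propto h_S\,x^{N-1}e^{i(N-S)\varphi}$, with $h_{\pm1}=(\rho\pm1)/2$ and $h_0=-\zeta/2$. This reproduces the known rule $l_S=N-S$.

### B. Two circularly polarized pulses with a time delay

We now take

$$
\boldsymbol{\mathcal A}=a\sum_{j=1,2}g_j(t)\big(\cos\omega(t-t_j),\ \delta_j\sin\omega(t-t_j),\ 0\big), \tag{7}
$$

with $t_{1,2}=\mp T/2$, $\delta_j=\pm1$ and $g_j=g((t-t_j)/\tau)$. The envelope $g$ is even, nonnegative and nonincreasing in $|t|$. To leading order in $1/\omega\tau$ this is the field of Ref. [10], with $a=|e|E_0/\omega$, up to a common carrier phase. It has the form (4), with $\boldsymbol\epsilon=\sum_jg_je^{i\omega t_j}\boldsymbol e_{\delta_j}$.

We analyze the leading term of Eq. (5). At fixed $T/\tau$, its charge on any ring free of zeros equals that of the exact amplitude once $r$ is small enough. The same holds for the charge inside a small loop around each vortex.

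The vertex is a sum of monomials $g_2^jg_1^{N-j}$. For $g(\theta)=e^{-\theta^2/2}$ and $n=2j-N$, completing the square gives

$$
\int dt\,e^{i\Delta t}g_2^jg_1^{N-j}=\tau\sqrt{\frac{2\pi}N}\,e^{-\Delta^2\tau^2/2N}\,e^{in\Delta T/2N}\,e^{-\lambda(N^2-n^2)},\qquad \lambda=\frac{T^2}{8N\tau^2}. \tag{8}
$$

Multiplying each harmonic $e^{in\psi}$ by the last factor is the action of the backward heat operator

$$
\mathcal H_\lambda=e^{-\lambda N^2}e^{-\lambda\partial_\psi^2}. \tag{9}
$$

For other envelopes we work at $\Delta=0$. The weights $e^{-\lambda(N^2-n^2)}$ are then replaced by

$$
\mu_n=\mu_{-n}=\frac{\int g_2^jg_1^{N-j}\,dt}{\int g_1^N\,dt}.
$$

#### 1. Co-rotating pulses

For $\delta_1=\delta_2=1$ the vector $\boldsymbol\epsilon$ is always parallel to $\boldsymbol e_+$. Hence, for any envelope,

$$
c_S\propto h_S\,x^{N-1}e^{i(N-S)\varphi}L,\qquad L=\int dt\,e^{i\Delta t}\left(g_1e^{-i\omega T/2}+g_2e^{i\omega T/2}\right)^N. \tag{10}
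$$

The factor $L$ is real and independent of $\varphi$. Its zeros are dark rings, and on every other ring $l_S=N-S$ at every delay. The charge is not doubled.

For identical pulses that do not overlap, there is also an exact argument. At $p_z=0$, each channel $S=\pm1$ is a two-level system. Write its propagator over one repetition period as $\left(\begin{smallmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{smallmatrix}\right)$. Up to a free phase, one pulse gives the amplitude $\beta/\alpha^*$, and two pulses give

$$
\frac{2\beta\,\mathrm{Re}\,\alpha}{\alpha^{*2}-|\beta|^2}. \tag{11}
$$

Neither denominator vanishes while $|\beta|^2<1/2$. The second pulse therefore adds the nodal curves $\mathrm{Re}\,\alpha=0$ and changes no vortex charge, as also found in photodetachment [8]. This excludes the charges 4 and 8 reported for separated pulses in Ref. [10].

#### 2. Counter-rotating pulses

Let $\delta_1=-1$ and $\delta_2=1$. Define $y_+=g_2e^{i(\varphi+\omega T/2)}$ and $y_-=g_1e^{-i(\varphi+\omega T/2)}$. Then

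$$
\frac{\boldsymbol p\cdot\boldsymbol\epsilon}{E}=\frac x2(y_++y_-),\qquad \boldsymbol\epsilon\cdot\boldsymbol\epsilon=y_+y_-,\qquad (\Lambda\boldsymbol\epsilon)_z=-\frac\zeta2(y_++y_-),
$$

$$
(\Lambda\boldsymbol\epsilon)_x\mp i(\Lambda\boldsymbol\epsilon)_y=\tfrac12e^{\mp i\varphi}\left[\rho(y_++y_-)\pm(y_+-y_-)\right].
$$

By Eq. (8), time integration turns $y_+^jy_-^{N-j}$ into a constant times $\mathcal H_\lambda e^{in\psi}$, where $\psi=\varphi+ET/N$. With $\Pi(y)=\prod_{k=1}^{N-1}(y-\kappa_k)$ we obtain

$$
c_{\pm1}=\mathcal K\,e^{\mp i\varphi}(\rho P\pm iQ),\qquad c_0=-\mathcal K\,\zeta P, \tag{12}
$$

$$
P=\mathcal H_\lambda\big[\cos\psi\,\Pi(x\cos\psi)\big],\qquad Q=\mathcal H_\lambda\big[\sin\psi\,\Pi(x\cos\psi)\big], \tag{13}
$$

where $\mathcal K=-ia^NM_N\tau\sqrt{2\pi/N}\,e^{-\Delta^2\tau^2/2N}$.

The harmonics $n=\pm N$ are the two single-pulse amplitudes, whose relative delay phase is $2ET$. The harmonics $|n|<N$ give the correlation amplitude of Ref. [10] in closed form. Since $P$ and $Q$ are real, $l_{-1}=-l_{+1}$.

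At $T=0$ the field is linearly polarized, and all channels vanish on the nodal lines $x\cos\varphi=\kappa_k$. The next three results describe what happens for $T>0$. They are proved in Appendices B and C. We write $\kappa=\max_k\kappa_k=1-2/N$ and take $x>0$.

**Result 1 (charge as a function of delay).** *Let the pulses be Gaussian and $N\ge3$.*

*(i) Suppose $x\ge\kappa$, which on the shell $2E=N\omega$ means*

$$
m^2+p_z^2\le(N-1)\omega^2. \tag{14}
$$

*Then $l_{\pm1}=\pm(N-1)$ for every $T>0$. Moreover, $P$ has exactly $2N$ simple zeros on the ring, so $c_0$ has $2N$ nodal spirals.*

*(ii) Suppose $x<\kappa$. The same conclusions hold for $T>T_*$, where*

$$
T_*^2=2N\tau^2\ln\left(\frac{2\kappa^2}{x^2}-1\right). \tag{15}
$$

*For small $T>0$, however,*

$$
l_{+1}=\#\{k:\ |\kappa_k|\le x\}\le N-3. \tag{16}
$$

*The charge therefore jumps at least once in $0<T\le T_*$. As $x\to\kappa$, a vortex lies on the ring at $T=T_*[1+O(\kappa-x)]$, so the bound is asymptotically exact.*

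To locate the vortices, we use $Z=xe^{i\psi}$ as a coordinate on either hemisphere of the shell. The physical region is $|Z|\le|\boldsymbol p|/E$. The amplitudes $c_{+1}$ and $c_{-1}$ have the same zeros, with opposite charges. A zero $Z_*$ is a vortex line that spirals through the thickness of the shell along $\varphi=\arg Z_*-ET/N$.

**Result 2 (vortex trajectories).** *For Gaussian pulses with small or large $\lambda>0$, the zeros of $c_{+1}$ are those of the following $N-1$ points that lie in the physical region. Each has charge $+1$. For small delay they form the chain*

$$
Z_k=\kappa_k\left[1-\lambda+O(\lambda^2)\right]. \tag{17}
$$

*For large delay they are*

$$
Z=2e^{-\lambda(N+1+d)}\,[\xi+o(1)],\qquad \xi^{N-1}+\pi_d\,\xi^d=0. \tag{18}
$$

*Here $d=0$ for odd $N$, $d=1$ for even $N$, and $\pi_d\ne0$ is the coefficient of $y^d$ in $\Pi(y)$.*

Thus each nodal line of the linearly polarized field leaves behind one unit vortex. At large delay the vortices form a regular polygon, with one at the center if $N$ is even, and the polygon contracts onto the $p_z$ axis. The charge of a ring jumps whenever a vortex crosses it. Condition (14) says that the ring encloses the whole initial chain, and Result 1 shows that no vortex then reaches it at any later delay.

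Equation (16) and the large-delay value $N-1$ hold for every envelope at $\Delta=0$. Whenever (14) fails, a transition therefore occurs for any pulse shape. For the two lowest photon numbers, the whole evolution is explicit.

**Result 3 ($N=3,4$, general envelope).** *At $\Delta=0$ and $T>0$, the only zeros of $c_{\pm1}$ off the $p_z$ axis are at $Z=\pm x_c$, where*

$$
x_c^2=\frac{4\mu_1}{9(1+3\mu_1)}\quad(N=3),\qquad x_c^2=\frac{\mu_2+\mu_0}{1+4\mu_2+3\mu_0}\quad(N=4). \tag{19}
$$

*As $T$ grows, $x_c$ falls monotonically from $\kappa$ to $0$. The charge is $l_{+1}=N-1$ for $x>x_c$ and $l_{+1}=N-3$ for $x<x_c$. In particular, criterion (14) does not depend on the envelope.*

For Gaussian pulses and $N=3$ we have $\mu_1=e^{-T^2/3\tau^2}$. A ring with $x<1/3$ then changes its charge from 0 to 2 at

$$
T_c=\tau\sqrt{3\ln\left(\frac4{9x^2}-3\right)}. \tag{20}
$$

Reference [10] uses $\omega=0.75m$ and $p_z=0$. The Gaussian that matches its envelope near the peak has $1/\omega\tau=0.05$ and $a^2\tau/m\approx0.12$. We have not evaluated the constant in $O(r)$, so the following comparison is indicative.

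For $N=3$, Eq. (12) gives four nodes on the ring at $T=0$ and six spiral arms at large $T$. Condition (14) holds, so the charges are $\pm2$. All three features agree with Ref. [10]. At the same frequency we predict a transition for $|p_z|>m/\sqrt8\approx0.35m$. In the plane $p_z=0$, the three-photon ring has a transition for $2m/3<\omega<m/\sqrt2$.

### C. Transverse asymmetry

Equation (2) gives

$$
f_{+,-'}(\boldsymbol p)=f_{-,+'}(\boldsymbol p) \tag{21}
$$

for every homogeneous field of any strength. In other words, the spin singlet is not produced. This agrees with the equal maxima and the charge-conjugation constraint found in Ref. [5].

The two cross-spin distributions therefore cannot be displaced in opposite directions. The displacement in Ref. [10] comes from the terms $\Delta_{+,-'}$ and $\Delta_{-,+'}$ of that paper. They are complex matrix elements between different spin states, but the mTLM places them on the diagonal of a two-level Hamiltonian. That Hamiltonian is then not Hermitian, and the asymmetry factor in Eq. (11) of Ref. [10] is built from its anti-Hermitian part.

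## IV. Summary

We have derived the spin-resolved multiphoton amplitude of two delayed circularly polarized pulses, including their overlap. Co-rotating pulses keep the charge $N-S$. For counter-rotating Gaussian pulses, the delay acts as a backward heat flow that carries $N-1$ unit vortices from a chain to a contracting polygon. The ring charge is independent of the nonzero delay exactly when $m^2+p_z^2\le(N-1)\omega^2$. Beyond this threshold it jumps at delays no larger than $T_*$.

Equations (1), (11) and (21) are exact. The other results are limits for weak, long pulses, controlled by Eq. (5). In particular, corrections of relative size $r$ may lift the dark rings and nodal spirals. For $N\ge5$ we have proved the sufficiency of (14) only for Gaussian envelopes, and we have no closed form for the individual critical delays. Large Stark phases are not covered.

## Appendix A: Evolution equation and $N$-photon amplitude

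**Evolution equation.** In the Dirac representation,

$$
u=\frac1{\sqrt{2E(E+m)}}\begin{pmatrix}E+m\\ \boldsymbol\sigma\cdot\boldsymbol p\end{pmatrix},\qquad v=\frac1{\sqrt{2E(E+m)}}\begin{pmatrix}-\boldsymbol\sigma\cdot\boldsymbol p\\ E+m\end{pmatrix}.
$$

Direct multiplication gives $u^\dagger\boldsymbol\alpha u=-v^\dagger\boldsymbol\alpha v=\boldsymbol p/E$. Both off-diagonal blocks of $\boldsymbol\alpha\cdot\boldsymbol{\mathcal A}$ equal $\boldsymbol\sigma\cdot\boldsymbol w$. Hence

$$
i\dot R=2\left(E+\frac{\boldsymbol p\cdot\boldsymbol{\mathcal A}}E\right)R+\boldsymbol\sigma\cdot\boldsymbol w-R\,(\boldsymbol\sigma\cdot\boldsymbol w)\,R. \tag{A1}
$$

The identity

$$
(\boldsymbol\sigma\cdot\boldsymbol b)(\boldsymbol\sigma\cdot\boldsymbol w)(\boldsymbol\sigma\cdot\boldsymbol b)=\boldsymbol\sigma\cdot[2(\boldsymbol b\cdot\boldsymbol w)\boldsymbol b-(\boldsymbol b\cdot\boldsymbol b)\boldsymbol w]
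$$

shows that $R$ stays traceless and yields Eq. (1). The relation $\mathrm{tr}(\Psi_+\,\mathrm{adj}\,\Psi_-)=0$ is analytic in the field strength. It therefore persists in strong fields, even if $\Psi_-$ is singular at intermediate times. A spin-up positron is a spin-down hole, which gives the labels in Eq. (2).

**Error estimate.** Put $z=e^{-i\omega t}$ and $\theta=t/\tau$. We construct an approximate solution

$$
\tilde{\boldsymbol b}=\sum_{n=1}^N\ \sum_{|k|\le n,\ k\ne N}\ \sum_{j=0}^{K-1}a^nz^k\tau^{-j}\,\boldsymbol b_{nkj}(\theta).
$$

Let $\boldsymbol{\mathcal N}_{nkj}$ be the coefficient of $a^nz^k\tau^{-j}$ in $\boldsymbol{\mathcal N}(\tilde{\boldsymbol b})$. Since $\boldsymbol{\mathcal N}$ is linear in $\boldsymbol{\mathcal A}$, this coefficient involves only terms of $\tilde{\boldsymbol b}$ of order below $a^n$. We can therefore define recursively

$$
(k\omega-2E)\,\boldsymbol b_{nkj}=\boldsymbol{\mathcal N}_{nkj}-i\partial_\theta\boldsymbol b_{nk,j-1},\qquad \boldsymbol b_{nk,-1}=0.
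$$

For $k\ne N$ and large $\tau$, we have $|k\omega-2E|\ge\omega/2$. Each $\boldsymbol b_{nkj}$ is a polynomial without constant term in $\boldsymbol\epsilon$, $\boldsymbol\epsilon^*$ and their first $j$ derivatives. Thus $\tilde{\boldsymbol b}=O(a)$, and $\tilde{\boldsymbol b}$ vanishes as $t\to\pm\infty$.

The difference $\boldsymbol y=\boldsymbol b-\tilde{\boldsymbol b}$ obeys

$$
i\dot{\boldsymbol y}=2E\boldsymbol y+\boldsymbol{\mathcal N}(\tilde{\boldsymbol b}+\boldsymbol y)-\boldsymbol{\mathcal N}(\tilde{\boldsymbol b})+a^Nz^N\boldsymbol{\mathcal N}_{NN0}+\boldsymbol\varrho .
$$

The remainder $\boldsymbol\varrho$ contains the terms with $n>N$, those with $j\ge K$, and those with $n=k=N$ and $j\ge1$. Consequently

$$
\int|\boldsymbol\varrho|\,dt=O(a^{N+1}\tau+a\tau^{1-K}+a^N).
$$

As long as $|\boldsymbol y|\le a$, the difference of the two $\boldsymbol{\mathcal N}$ terms is $2(\boldsymbol p\cdot\boldsymbol{\mathcal A}/E)\boldsymbol y+O(a|\boldsymbol{\mathcal A}||\boldsymbol y|)$. The real phase $\Theta=(2/E)\int_{-\infty}^t\boldsymbol p\cdot\boldsymbol{\mathcal A}\,dt'$ is $O(a)$, by one integration by parts. The function $\boldsymbol y_1=e^{2iEt+i\Theta}\boldsymbol y$ satisfies

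$$
i\dot{\boldsymbol y}_1=a^Ne^{i\Delta t+i\Theta}\boldsymbol{\mathcal N}_{NN0}+O\big(|\boldsymbol\varrho|+a|\boldsymbol{\mathcal A}||\boldsymbol y_1|\big). \tag{A2}
$$

Since $\int a|\boldsymbol{\mathcal A}|\,dt=O(a^2\tau)$, Gronwall's inequality gives $|\boldsymbol y|=O(a^N\tau+a\tau^{1-K})$. This is $o(a)$ for $N\ge3$, so the assumption $|\boldsymbol y|\le a$ holds at all times. Integrating Eq. (A2) and using $2a\le a^2\tau+1/\tau$ gives Eq. (5), with $\boldsymbol{\mathcal N}_{NN0}$ in place of $\boldsymbol{\mathcal M}$.

**Vertex.** The coefficient $\boldsymbol{\mathcal N}_{NN0}$ involves only the positive-frequency part of the field and no derivatives. Up to $O(1/\tau)$ we may evaluate it at $2E=N\omega$. It is then the obstruction, at order $z^N$, to a power-series solution for $R$ when $H=H_0+z\,\boldsymbol\alpha\cdot\boldsymbol\epsilon$ with constant $\boldsymbol\epsilon$.

Adding a multiple of the identity to $H$ does not change $R$. We may thus replace $\boldsymbol\alpha\cdot\boldsymbol\epsilon$ by $V=\boldsymbol\alpha\cdot\boldsymbol\epsilon+\epsilon_0$, where $\epsilon_0=\sqrt{\boldsymbol\epsilon\cdot\boldsymbol\epsilon}$.

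Insert $\Psi=e^{iEt}\sum_kz^k\Psi_k$, with $\Psi_0=v$, into the Dirac equation. For $1\le k<N$,

$$
\Psi_k=G_kV\Psi_{k-1},\qquad G_k=(k\omega-E-H_0)^{-1}=-\frac{\kappa_kE+H_0}{k(N-k)\omega^2}.
$$

At order $z^N$ only the positive-energy component cannot be solved for, and it leaves the source $u^\dagger V\Psi_{N-1}$. Because $\Psi_-=e^{iEt}[1+O(z)]$, this is also the source in the equation for $R$:

$$
\boldsymbol\sigma\cdot\boldsymbol{\mathcal N}_{NN0}=u^\dagger VG_{N-1}V\cdots G_1V\,v .
$$

The Clifford algebra gives $V^2=2\epsilon_0V$ and $VH_0V=2(\boldsymbol p\cdot\boldsymbol\epsilon)V$. Therefore

$$
VG_kV=-\frac{N}{k(N-k)\omega}\left(\frac{\boldsymbol p\cdot\boldsymbol\epsilon}E+\kappa_k\epsilon_0\right)V.
$$

Multiplying these factors and using $u^\dagger Vv=\boldsymbol\sigma\cdot\Lambda\boldsymbol\epsilon$ and $\kappa_{N-k}=-\kappa_k$ proves Eq. (6).

## Appendix B: Zeros under the heat flow

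The following lemma is a periodic version of de Bruijn's strip theorem [11], together with the simplicity of zeros known from Ref. [12]. We include a proof because the constant matters.

**Lemma.** *Let $f$ be a real trigonometric polynomial of exact degree $N$, with harmonics $n=-N,-N+2,\dots,N$. Suppose all its zeros satisfy $\cosh(2\,\mathrm{Im}\,\psi)\le D$, where $D\ge1$. If $e^{4\lambda}>D$, all zeros of $\mathcal H_\lambda f$ are real and simple.*

*Proof.* Write $f=\text{const}\prod_{j=1}^N\sin(\psi-\psi_j)$. Modulo $\pi$, the $\psi_j$ are real or occur in conjugate pairs. Take $\psi=\xi+iy$ with $y>0$, and take $h>0$. We compare $|f|$ at $\psi\pm ih$, using $2|\sin(\xi+iy)|^2=\cosh2y-\cos2\xi$.

The factor of a real zero is strictly larger in modulus at $\psi+ih$. For the factor of a pair $\xi_0\pm iy_0$, the squared modulus at $\psi+ih$ minus that at $\psi-ih$ equals

$$
\sinh2y\,\sinh2h\,\big[\cosh2y\cosh2h-\cos2(\xi-\xi_0)\cosh2y_0\big].
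$$

This is positive when $\cosh2y\cosh2h>D$. Hence the average $\frac12[f(\psi+ih)+f(\psi-ih)]$ satisfies the hypothesis of the lemma with $D$ replaced by $\max(1,D/\cosh2h)$.

Averaging multiplies the harmonic $n$ by $\cosh nh$. Repeat it $J$ times with $h^2=2\lambda/J$, and let $J\to\infty$. The multiplier tends to $e^{\lambda n^2}$, and $(\cosh2h)^J\to e^{4\lambda}$. By Hurwitz's theorem, $\mathcal H_\lambda f$ has only real zeros whenever $e^{4\lambda}\ge D$.

Now let $e^{4\lambda}>D$, and suppose that $\psi_0$ is a zero of order $q\ge2$. As $s\downarrow0$,

$$
s^{-q/2}(\mathcal H_{\lambda-s}f)(\psi_0+\sqrt s\,\xi)\to\text{const}\times e^{\partial_\xi^2}\xi^q .
$$

The polynomial $e^{\partial_\xi^2}\xi^q$ has definite parity and positive coefficients, and it is not a monomial. It therefore has nonreal zeros. By Hurwitz's theorem so does $\mathcal H_{\lambda-s}f$ for small $s$, which is a contradiction. ∎

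**Proof of Result 1.** For real $(A,B)\ne(0,0)$,

$$
AP+BQ=\mathcal H_\lambda\big[(A\cos\psi+B\sin\psi)\,\Pi(x\cos\psi)\big].
$$

The nonreal zeros of the bracket satisfy $\cos2\psi=2\kappa_k^2/x^2-1>1$. The lemma thus applies with $D=\max(1,2\kappa^2/x^2-1)$. The condition $e^{4\lambda}>D$ reads $T>0$ in case (i) and $T>T_*$ in case (ii).

In this range every combination $AP+BQ$ has only simple real zeros. In particular, $P$ has $2N$ of them on the ring. If $P$ and $Q$ had a common real zero, we could choose $A$ and $B$ to cancel the derivative there and obtain a multiple zero. So $\rho P+iQ$ never vanishes, and its winding number is independent of $\lambda$. As $\lambda\to\infty$,

$$
\rho P+iQ\to(x/2)^{N-1}(\rho\cos N\psi+i\sin N\psi),
$$

which winds $N$ times. Equation (12) then gives $l_{\pm1}=\pm(N-1)$.

On the shell, $x\ge\kappa$ means $p_\perp\ge E-\omega$. Squaring this inequality gives Eq. (14). Equation (16) follows from Eq. (17), which is proved in Appendix C.

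It remains to show that the bound is sharp. We have $Q=0$ at $\psi=0$. Near $(x,\lambda)=(\kappa,0)$,

$$
P|_{\psi=0}=\Pi'(\kappa)\,[x-\kappa+\kappa\lambda]+O\big((x-\kappa)^2+\lambda^2\big).
$$

By the implicit function theorem, $P$ and $Q$ have a common zero at $\lambda=(\kappa-x)/\kappa+O((\kappa-x)^2)$. The value $\lambda=\frac14\ln D$ that corresponds to $T_*$ has the same expansion. ∎

## Appendix C: Positions of the vortices

Since $\rho>0$, deforming $\rho$ to 1 changes neither the zeros of $c_{+1}$ nor their charges. It is therefore enough to study

$$
G=e^{-i\psi}(P+iQ)=e^{-\lambda N^2}e^{-\lambda(\partial_\psi+i)^2}\Pi(X),\qquad Z=X+iY,
$$

which is a polynomial in $X$ and $Y$.

**Small delay.** With $\partial_\psi=X\partial_Y-Y\partial_X$,

$$
e^{\lambda N^2}G=\Pi+2i\lambda Y\Pi'+\lambda\left(\Pi+X\Pi'-Y^2\Pi''\right)+O(\lambda^2).
$$

The map $(\mathrm{Re}\,G,\ \mathrm{Im}\,G/2\lambda)$ thus converges, with its derivatives, to $(\Pi(X),\,Y\Pi'(X))$ on $|Z|\le1$. The limit vanishes only at the points $(\kappa_k,0)$, where its Jacobian is $\Pi'(\kappa_k)^2>0$.

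For small $\lambda$ there is therefore exactly one zero near each of these points, with charge $+1$, and there are no others. The symmetry $G(Z^*)=G(Z)^*$ keeps the zeros on $Y=0$. Solving $\Pi+\lambda(\Pi+X\Pi')=O(\lambda^2)$ gives Eq. (17), and counting the zeros inside a ring gives Eq. (16).

For a general envelope, Taylor expansion and integration by parts give

$$
\mu_n=1-\lambda(N^2-n^2)+o(T^2),\qquad \lambda=\frac{T^2\int g_1^{N-2}\dot g_1^2\,dt}{8\int g_1^N\,dt}.
$$

The same proof applies, with $o(\lambda)$ in place of $O(\lambda^2)$. At large delay, $\mu_n\to0$ for $|n|<N$, so $l_{+1}=N-1$.

**Large delay.** Write $\Pi(y)=\sum_j\pi_jy^j$, where $j=d,d+2,\dots,N-1$ and $\pi_{N-1}=1$. Then

$$
e^{\lambda N^2}G=\sum_j\frac{\pi_j}{2^j}\sum_{q=0}^j\binom jq Z^{j-q}Z^{*q}\,e^{\lambda(j-2q+1)^2}.
$$

Substitute $Z=2e^{-\lambda(N+1+d)}\xi$. The term $(j,q)$ then carries the exponent $\lambda[(j-2q+1)^2-j(N+1+d)]$. At fixed $j$, this is largest only for $q=0$. For $q=0$ it is strictly convex in $j$ and takes equal values at $j=d$ and $j=N-1$.

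After normalization, $G$ therefore equals $\xi^{N-1}+\pi_d\xi^d$ plus a polynomial in $\xi,\xi^*$ of degree at most $N-1$ with exponentially small coefficients. This confines all zeros to a fixed disc in $\xi$. The limit is holomorphic with $N-1$ simple zeros, so $G$ has exactly one zero of charge $+1$ near each of them. This proves Eq. (18) and completes Result 2.

**Three photons.** With $y=4/(9x^2)$,

$$
\frac{4P}{x^2}=\cos\psi\left[4\cos^2\psi-3+\mu_1(3-y)\right],\qquad \frac{4Q}{x^2}=\sin\psi\left[4\cos^2\psi-1+\mu_1(1-y)\right].
$$

Hölder's inequality gives $0\le\mu_1<1$ for $T>0$. The two brackets differ by $2(1-\mu_1)$, so they cannot vanish together. At $\cos\psi=0$ the second bracket is negative. A common zero thus requires $\sin\psi=0$ and $1+\mu_1(3-y)=0$, which is the first formula in Eq. (19).

**Four photons.** With $y=1/x^2>1$,

$$
\frac{8P}{x^3}=\cos4\psi+\mu_2(4-y)\cos2\psi+\mu_0(3-y),\qquad \frac{8Q}{x^3}=\sin2\psi\left[2\cos2\psi+\mu_2(2-y)\right].
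$$

The Cauchy-Schwarz, arithmetic-geometric mean and Hölder inequalities give $\mu_2^2\le\mu_0\le\mu_2<1$. In addition,

$$
1-4\mu_2+3\mu_0=\frac{\int(g_1-g_2)^4dt}{2\int g_1^4\,dt}>0 .
$$

There are three ways for $Q$ to vanish:

- If $\cos2\psi=-1$, then $8P/x^3=1-4\mu_2+3\mu_0+y(\mu_2-\mu_0)>0$.
- If $2\cos2\psi=\mu_2(y-2)$, then $8P/x^3=-(y-1)(\mu_0-\mu_2^2)-(1+\mu_2^2-2\mu_0)\le-(1-\mu_2)^2<0$.
- If $\cos2\psi=1$, then $P=0$ gives the second formula in Eq. (19).

Finally, each $\mu_n$ with $|n|<N$ is a convolution of two even functions that are nonincreasing in $|t|$, so it is nonincreasing in $T$. Both expressions in Eq. (19) increase with these weights. Hence $x_c$ falls monotonically from $\kappa$ to 0.

A ring with $x>x_c(T)$ meets no zero at later delays, so it has the large-delay charge $N-1$. A ring with $x<x_c(T)$ meets none at earlier delays, so Eq. (16) gives it the charge $N-3$. This proves Result 3.
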